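\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}

\title{Colored Linkages in Digraphs with Congestion Within One of Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shortest path that collects $k$ colors can be found in FPT time in undirected graphs. In directed graphs, even the existence of such a path is NP-hard to decide for $k=2$. We show that one extra unit of congestion removes this obstacle, whatever the original bound on congestion is.

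Given a colored digraph, vertex sets $S$ and $T$, and integers $r,k,c$, our randomized algorithm either reports that no $r$ walks from $S$ to $T$ collect $k$ colors with congestion $c$, or finds such walks with congestion $c+1$. Their total length is at most the optimum for congestion $c$. The running time is $2^{(k+r)^{\Oh(1)}}n^{\Oh(1)}$, and it is single-exponential unless $c+1$ is an odd prime. For $c=1$ it is $2^kn^{\Oh(1)}$, for any number of walks. In particular, the minimum congestion of a directed tour through $k$ given vertices can be approximated within additive error one in FPT time, while computing it exactly is NP-hard for $k=2$.

The algorithm counts walks modulo a prime divisor of $c+1$. The main work is to prove that a solution survives the resulting cancellations.
\end{abstract}

\section{Introduction}\label{sec:intro}

Cancellation of monomials is one of the few techniques that can find a path whose length is not bounded by the parameter. Bj\"orklund, Husfeldt, and Taslaman~\cite{BHT} used it to find a shortest cycle through $k$ given vertices in time $2^kn^{\Oh(1)}$. Fomin, Golovach, Korhonen, Simonov, and Stamoulis~\cite{FGKSS} developed it into a general method. In time $2^{k+r}n^{\Oh(1)}$, their algorithm finds $r$ disjoint paths from $S$ to $T$ that contain $k$ colors and have minimum total length. Eiben, Koana, and Wahlstr\"om~\cite{EKW} removed the factor $2^r$ and extended the bound to matroids represented in characteristic two.

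These algorithms are for undirected graphs, where an unwanted cycle cancels against its reversal. In digraphs, finding an $(s,t)$-path with two colors is already NP-hard~\cite[Proposition~1]{FGKSS}, by the theorem of Fortune, Hopcroft, and Wyllie~\cite{FHW}. A standard response to that theorem is to allow congestion. For $k$ prescribed terminal pairs, Giannopoulou, Kawarabayashi, Kreutzer, and Kwon~\cite{GKKK}, following~\cite{KKK}, gave an algorithm that finds paths with congestion two or concludes that there are no disjoint paths. The exponent of its running time depends on $k$, and it does not control the length. For tours through $k$ terminals in any order, Mannens, Nederlof, Swennenhuis, and Szil\'agyi~\cite{MNSS} proved fixed-parameter tractability when there are no capacities and NP-hardness with unit capacities and $k=2$. Structural parameters were studied by Bla\v{z}ej et al.~\cite{BFFRS}.

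We show that the algorithm of Fomin et al.\ has a directed counterpart that loses one unit of congestion and nothing in length or colors.

Let $G$ be a digraph with a coloring $\chi\colon V(G)\to[n]$ and arc costs in $\{0,\dots,W\}$, where $W\ge1$. An \emph{$(S,T)$-routing of order $r$} is a tuple of $r$ directed walks from $S$ to $T$. The \emph{load} of a vertex is its total number of occurrences in the walks, and the \emph{congestion} is the maximum load. Thus a routing of congestion one is a linkage. The \emph{cost} of a routing is the sum of the costs of its arcs, with multiplicity. A routing is \emph{$k$-colored} if it visits at least $k$ colors.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given a colored $n$-vertex digraph $G$ with arc costs in $\{0,\dots,W\}$, sets $S,T\subseteq V(G)$, and positive integers $c$ and $k,r\le n$, either
\begin{itemize}
\item reports that $G$ has no $k$-colored $(S,T)$-routing of order $r$ and congestion at most $c$, or
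\item returns a $k$-colored $(S,T)$-routing of order $r$ and congestion at most $c+1$, which costs no more than any such routing of congestion at most $c$.
\end{itemize}
The running time is $2^{(k+r)^{\Oh(1)}}(nW)^{\Oh(1)}$. The first factor can be replaced by $2^{k+r}$ if $c$ is odd, and by $4^{k+r}$ if $c+1$ is odd and composite.
\end{theorem}

The algorithm errs with probability at most $1/2$, which can be reduced by repetition. A returned routing always has the stated order, congestion, and number of colors.

The additive error cannot be removed from the theorem, because the exact problem is NP-hard for $c=1$ and $k=2$. We do not know whether it is needed for a fixed $c\ge2$. The theorem says nothing about which vertex of $S$ is joined to which vertex of $T$, or about the order in which the colors appear.

For $c=1$ we prove more. Following~\cite{FGKSS}, a \emph{framework} is a digraph together with a matroid on its vertices. A routing is \emph{$k$-ranked} if the set of its vertices has rank at least $k$.

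\begin{theorem}\label{thm:two}
Let the matroid of an $n$-vertex framework be represented by a $k\times n$ matrix over a finite field of characteristic two. Given arc costs in $\{0,\dots,W\}$, sets $S,T$, and $r\le n$, a randomized algorithm using $2^k(nW)^{\Oh(1)}$ field operations either reports that there is no $k$-ranked $(S,T)$-linkage of order $r$, or returns a $k$-ranked $(S,T)$-routing of order $r$ and congestion at most two, which costs no more than any such linkage.
\end{theorem}

Colors are a special case, obtained by giving each color its own Vandermonde vector.

\subsection{Applications of Theorem~\ref{thm:main}}

\noindent\emph{Minimum congestion.}
A minimal $k$-colored routing consists of at most $k+r$ paths joined end to end, so the minimum congestion $c^*$ is at most $k+r$. Running the algorithm for $c=1,2,\dots$ until it returns a routing gives congestion at most $c^*+1$. Thus $c^*$ can be approximated within additive error one in FPT time. Error zero is impossible unless $\mathrm{P}=\mathrm{NP}$.

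\medskip\noindent\emph{Tours through terminals.}
Suppose that we want a cheapest closed walk through a set $X$ of terminals that visits each vertex at most $c$ times. For $c=1$ this is the directed version of the problem in~\cite{BHT}. Guess an arc $(u,v)$ of the tour. Add vertices $s,t$, an arc $(s,v)$ of cost zero, and an arc $(u,t)$ with the cost of $(u,v)$. Give the terminals distinct colors and all other vertices one further color. Theorem~\ref{thm:main} with $S=\{s\}$, $T=\{t\}$, $r=1$, and $k=|X|+1$ gives a tour of at most the optimum cost with at most $c+1$ visits to each vertex. With a smaller $k$, the tour visits $k-1$ terminals from a set $X$ of any size.

\medskip\noindent\emph{Vehicle routing on one-way roads.}
Suppose that $r$ vehicles leave a depot, serve $k$ types of customers, and return, and that any other vertex may be passed $c$ times in total. Replace the depot by $r$ sources and $r$ sinks, and give all vertices that are not customers one extra color. This is an instance of Theorem~\ref{thm:main}. It is a directed and capacitated form of the vehicle routing problem in~\cite{FGKSS}.

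\medskip\noindent\emph{Organization of the paper.}
Section~\ref{sec:outline} explains the ideas and their origins. Section~\ref{sec:prelim} contains notation and the results that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:two} in Section~\ref{sec:frameworks}. Section~\ref{sec:conclusion} lists open questions.

\section{Techniques and outline}\label{sec:outline}

\subsection{Cancellation without reversal}

A walk that visits a vertex $p+1$ times contains $p$ closed subwalks at that vertex, and these can be permuted without changing the arcs used. If $p$ is prime, one therefore expects such walks to cancel in characteristic $p$. This fails when the $p$ subwalks are equal, but then they can all be deleted. So every \emph{minimal} surviving monomial has congestion at most $p$. We write $c+1=pq$ with $p$ prime and replace each vertex by $q$ copies. Minimal monomials then have congestion at most $c+1$ in the original digraph.

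This divisibility is visible in the factorials of the BEST theorem on Euler tours~\cite{BEST}. It is related to the fact that traces of arbitrarily long products of matrices are indecomposable invariants in small characteristic~\cite{DKZ}. Abasi, Bshouty, Gabizon, and Haramaty~\cite{ABGH} used characteristic $p$ in a different way to bound the number of visits, for walks whose length is the parameter. To collect colors, we let a walk choose where to place its labels, as in~\cite{FGKSS}. The labels lie in an exterior algebra, as in the work of Brand, Dell, and Husfeldt~\cite{BDH} and in~\cite{EKW}.

\subsection{Outline of Theorem~\ref{thm:main}}

For $c\ge2$, the difficulty is that solutions cancel too. Close a solution into an Eulerian digraph $D$. Its coefficient counts the Euler tours of $D$, and this number may be divisible by $p$. For example, let $c=2$, so that $p=3$ and $q=1$. Let $D$ be a triangle with arcs in both directions, each arc subdivided by a vertex of a new color. Every arc is needed, and there are exactly three Euler tours.

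We first add loops to $D$ until every degree is $c+1$. Every vertex receives a loop, and this is where the extra unit of congestion is used. The loops ensure that the graph stays connected when each vertex is split into an entrance and an exit. Then there are two cases.

If $p=2$ or $q\ge2$, we distribute the arcs among the $q$ copies of each vertex so that the number of Euler tours is not divisible by $p$ (Lemma~\ref{lem:detach}). For $p=2$ it suffices to follow an undirected Euler tour of the split graph. This settles odd $c$. For odd $p$, we relax the distribution to a choice of generic vectors, compute the rank with Rado's theorem, and then turn the vectors back into a distribution.

If $c+1$ is an odd prime, each vertex has only one copy. We then attach anticommuting labels to a few arcs, so that Euler tours are counted with signs. Walks of congestion above $p$ still cancel. We prove that $2\kappa$ suitable labels make the signed count non-zero, where $\kappa+1$ is the corank of the Laplacian of $D$ modulo $p$ (Lemma~\ref{lem:signed}). Signed counts of Euler trails also appear in Swan's proof of the Amitsur--Levitzki theorem~\cite{Swan}; we evaluate ours by the standard device of pairing commuting and anticommuting variables. Finally, we show that $\kappa$ is polynomial in $k+r$ for an inclusion-minimal solution (Lemma~\ref{lem:tight}).

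\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and preliminary results}

\noindent\emph{Digraphs.}
We write $[n]=\{1,\dots,n\}$. Auxiliary graphs and digraphs may have loops and parallel edges. A digraph is \emph{Eulerian} if it is connected and every vertex has equal in-degree and out-degree, called its \emph{degree}. It is \emph{$\Delta$-regular} if all in-degrees and out-degrees are $\Delta$. Its \emph{Laplacian} is the diagonal matrix of out-degrees minus the adjacency matrix. Its \emph{split graph} is the undirected bipartite graph with vertices $v^+,v^-$ for each vertex $v$ and an edge $u^+v^-$ for each arc $(u,v)$. For a path or cycle $P$, we write $P[u,v]$ for its part from $u$ to $v$. For a path, $P[\cdot,u]$ and $P[u,\cdot]$ denote the prefix and the suffix.

We use the defect form of Rado's theorem~\cite{Rado}.

\begin{proposition}\label{prop:rado}
Let $V_0,\dots,V_n$ be subspaces of a finite-dimensional vector space. Choose $j$ vectors from each of $V_1,\dots,V_n$. The largest possible dimension of the span of these vectors and $V_0$ is
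\[
\min_{X\subseteq[n]}\Big(j|X|+\dim\Big(V_0+\sum_{i\in[n]\setminus X}V_i\Big)\Big).
\]
\end{proposition}

We also use a theorem of Galby, Sharma, and van der Steenhoven~\cite{GSS}.

\begin{proposition}\label{prop:ep}
There is a polynomial $F$ such that, for every $\nu\ge1$, every Eulerian digraph has either $\nu$ arc-disjoint cycles or a set of at most $F(\nu)$ arcs meeting all cycles.
\end{proposition}

Loops and parallel arcs are covered by subdividing them, and we may take $F$ non-decreasing. Proposition~\ref{prop:ep} is used only when $c+1$ is an odd prime. For fixed-parameter tractability alone, the earlier bound of Reed, Robertson, Seymour, and Thomas~\cite{RRST} suffices.

\medskip\noindent\emph{Exterior algebra.}
Let $\F$ be a field of characteristic $p$. The exterior algebra $R$ of $\F^d$ is generated by $e_1,\dots,e_d$, subject to $e_i^2=0$ and $e_ie_j=-e_je_i$. It is commutative if $p=2$. We use power series $R[[x]]$ in variables that commute with everything. For $f\in R[[x]]$, let $[f]\in\F[[x]]$ be the coefficient of $e_1\cdots e_d$, and let $f_0\in\F[[x]]$ be the coefficient of $1$.

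\begin{lemma}\label{lem:frob}
Every $f\in R[[x]]$ satisfies $f^p=f_0^p$.
\end{lemma}
\begin{proof}
Taking $p$-th powers is additive on commuting elements, and every non-empty product of generators has square zero. This proves the lemma if $p=2$, or if all terms of $f$ have even degree in the generators. For odd $p$, write $f=g+h$ with $g$ even and $h$ odd. Then $g$ is central and $h^2=0$, so $f^p=g^p+pg^{p-1}h=g^p=f_0^p$.
\end{proof}

\noindent\emph{Finding a monomial.}
A monomial \emph{survives} in $f\in\F[[x_1,\dots,x_m]]$ if its coefficient is non-zero. It is \emph{minimal} if it survives and no proper divisor does. The next lemma is a standard use of isolation~\cite{MVV,KS}.

\begin{lemma}\label{lem:find}
Let the variables have costs in $\{0,\dots,W\}$. Suppose that $f\ne0$ and that all exponents in minimal monomials of $f$ are at most $p$. With probability at least $1/2$, we can find a minimal monomial of least cost among the surviving monomials from $m+1$ evaluations of $f(z^{w_1},\dots,z^{w_m})\bmod z^L$, where $1\le w_i\le L\le(mpW)^{\Oh(1)}$.
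\end{lemma}
\begin{proof}
Choose $\rho_i\in[2pm]$ independently and uniformly. Let $w_i$ be $\rho_i$ plus $(2p^2m^2+1)$ times the cost of $x_i$. A surviving monomial of least weight is minimal and has least cost.

Fix all weights but $w_i$. The least weight is then the lower envelope of lines with slopes in $\{0,\dots,p\}$, which has at most $p$ breakpoints. So two lightest monomials differ in $x_i$ with probability at most $1/(2m)$. With probability at least $1/2$ the lightest monomial $x^\mu$ is therefore unique, and its weight $w(\mu)$ is the lowest exponent of $z$ in the evaluation. Now multiply all weights by $p+1$ and add one to the $i$-th. The lowest exponent becomes $(p+1)w(\mu)+\mu_i$, which reveals $\mu_i$.
\end{proof}

\subsection{Hardness results}

\begin{proposition}\label{prop:hard}
For every $c\ge1$, the problem in Theorem~\ref{thm:main} with $r=W=1$ is at least as hard as \textsc{Directed $k$-Path}, with the same $k$.
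\end{proposition}
\begin{proof}
Use distinct colors, unit costs, and $S=T=V(G)$. A $k$-colored walk of cost at most $k-1$ is the same as a path on $k$ vertices.
\end{proof}

Hence an improvement of the factor $2^k$ would also improve the algorithm of Williams~\cite{Williams} for \textsc{Directed $k$-Path}. By~\cite{ELSX}, a factor $2^{k/s(k)}$ with $s$ computable, non-decreasing, and unbounded would give a randomized FPT algorithm for \textsc{Multicolored Clique}.

\section{Randomized algorithm for colored $(S,T)$-routings}\label{sec:main}

Some cheapest $k$-colored routing has congestion at most $k+r$, since we can fix $k$ occurrences of distinct colors and shorten the walks between them to paths. If $c>k+r+1$, we may thus replace $c$ by the odd number in $\{k+r,k+r+1\}$. So assume $c\le k+r+1$. Let $p$ be the smallest prime divisor of $c+1$, and let $q=(c+1)/p$. We call the case where $p$ is odd and $q=1$ the \emph{prime case}.

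\subsection{The labeled network}

Obtain $G^+$ from $G$ by adding vertices $s_1,\dots,s_r,t_1,\dots,t_r$ and the following arcs of cost zero:
\begin{itemize}
\item arcs from every $s_i$ to all of $S$, and from all of $T$ to every $t_i$;
\item a \emph{return arc} $(t_i,s_{i+1})$ for every $i<r$;
\item an \emph{idle loop} at every vertex.
\end{itemize}

Let $\F$ be a field of characteristic $p$ with between $n$ and $pn$ elements, and identify the colors with distinct elements of $\F$. Put $k'=k+r-1$. For $v\in V(G)$ let
\[
m_v=(1,\chi(v),\dots,\chi(v)^{k-1},0,\dots,0)\in\F^{k'}.
\]
The $i$-th return arc gets the unit vector $e_{k+i}$. A list of $k'$ of these vectors is a basis exactly when it consists of all $r-1$ return vectors and the vectors of $k$ distinct colors.

The construction has a parameter $h\ge0$, which is zero outside the prime case. If $p=2$, let $R$ be the exterior algebra of $\F^{k'}$ and put $\widehat m=m$ for $m\in\F^{k'}$. If $p$ is odd, let $R$ be the exterior algebra of $\F^{k'}\oplus\F^{k'}\oplus\F^h$. Let $\widehat m$ be the product of the copies of $m$ in the first two summands, and let $\theta_1,\dots,\theta_h$ be the generators of the third. In both cases $\widehat m$ is central. A product of $k'$ such elements is non-zero exactly when the vectors form a basis.

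\begin{definition}[The network]
The \emph{base labels} of the $i$-th return arc consist of $\widehat{e_{k+i}}$ alone. The idle loop at $v\in V(G)$ has base labels $1$ and $\widehat{m_v}$. Every other arc of $G^+$ has base label $1$. A \emph{label} of an arc is a base label multiplied by one of $1,\theta_1,\dots,\theta_h$.

The network has vertex set $V(G^+)\times[q]$. For every arc $(u,v)$ of $G^+$, every label of this arc, and all $i,j\in[q]$, it has $p$ parallel arcs from $(u,i)$ to $(v,j)$, with this label and with the cost of $(u,v)$. Its source is $s=(s_1,1)$ and its sink is $t=(t_r,1)$.
\end{definition}

Give each arc $a$ of the network its own variable $x_a$, and write $\lambda(a)$ for its label. The \emph{value} of a walk with arcs $a_1,\dots,a_\ell$ is $x_{a_1}\cdots x_{a_\ell}\,\lambda(a_1)\cdots\lambda(a_\ell)$. Let $K\in R[[x]]$ be the sum of the values of all $(s,t)$-walks, and put $f^{(h)}=[K]$. A monomial of $K$ determines the number of visits to each vertex, which we call its load there.

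\subsection{Algorithm}

Let $g(m)=\max(m-2,0)\cdot F(8m)$, where $F$ is as in Proposition~\ref{prop:ep}. In the prime case we try every even $h\le2g(k+r)$. Otherwise we use only $h=0$.

For each $h$, apply the procedure of Lemma~\ref{lem:find} to $f^{(h)}$. Take an Euler trail from $s$ to $t$ in the resulting multiset of arcs, project it to $G^+$, delete the idle loops, and cut it at the added vertices. Discard the result if any step fails, or if it is not a $k$-colored $(S,T)$-routing of order $r$ and congestion at most $c+1$. Return the cheapest routing that remains. If there is none, report that no routing of congestion at most $c$ exists.

The evaluations are done by dynamic programming. For each vertex $v$ and each $j<L$, we store the sum of the label products of all $(s,v)$-walks of weight $j$. This entry is obtained from entries of smaller weight by summing over the last arc. A label is a product of at most three vectors, so multiplying by it takes $\Oh(d\,2^d)$ field operations, where $d$ is the number of generators of $R$. Since $d=k'$ for $p=2$ and $d=2k'+h$ otherwise, the running times are as stated in Theorem~\ref{thm:main}.

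\subsection{Correctness}

We first show that minimal monomials give routings of the required kind.

\begin{lemma}\label{lem:sound}
A minimal monomial of $f^{(h)}$ has load at most $p$ at every vertex of the network. The algorithm turns it into a $k$-colored $(S,T)$-routing of order $r$, congestion at most $c+1$, and the same cost.
\end{lemma}
\begin{proof}
Fix a vertex $v$, and let $K_j$ be the part of $K$ with load $j$ at $v$. Cutting each walk at its visits to $v$ gives $K_j=A\Lambda^{j-1}B$ for $j\ge1$. Here $A$ sums the walks from $s$ to the first visit, $B$ sums the walks from the last visit to $t$, and $\Lambda$ sums the walks between consecutive visits. By Lemma~\ref{lem:frob},
\[
[K_{j+p}]=\Lambda_0^p\,[K_j]\qquad(j\ge1).
\]
The series $\Lambda_0$ has no constant term. So every surviving monomial with load above $p$ at $v$ has a proper divisor that survives. This proves the first statement.

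A surviving monomial comes from an $(s,t)$-walk whose label product has a non-zero top coefficient. Its arcs therefore carry exactly $k'$ elements $\widehat m$, and their vectors form a basis. Thus each return arc is used once, and idle loops are used at vertices of $k$ different colors. This holds for every Euler trail of the same arcs. Such a trail yields $r$ walks from $S$ to $T$, and each vertex of $G$ has load at most $pq=c+1$.
\end{proof}

In particular, minimal monomials have exponents at most $p$, as Lemma~\ref{lem:find} requires. To show that some cheap monomial survives, we need three lemmas. They are proved in the next three subsections.

Let $H$ be a $p$-regular digraph with a distinguished arc $a_0=(t,s)$, and let $O$ be an ordered set of its other arcs. Every Euler trail of $H-a_0$ from $s$ to $t$ lists $O$ in some order. Let $\sigma(O)$ be the sum of the signs of these permutations. Thus $\sigma(\emptyset)$ is the number of trails.

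\begin{lemma}\label{lem:signed}
Suppose that the adjacency matrix of $H$ has corank $\kappa+1$ over $\F_p$. If $\kappa=0$, or if the split graph of $H$ is connected, then $\sigma(O)\not\equiv0\pmod p$ for some set $O$ of $2\kappa$ arcs.
\end{lemma}

A \emph{detachment} of a $pq$-regular bipartite graph replaces each vertex by $q$ nodes and gives $p$ of its edges to each of them.

\begin{lemma}\label{lem:detach}
If $p=2$ or $q\ge2$, then every connected $pq$-regular bipartite graph has a detachment whose biadjacency matrix has corank one over $\F_p$.
\end{lemma}

Let $D$ be an Eulerian digraph and $M$ a non-empty set of its arcs. We call $(D,M)$ \emph{tight} if no proper Eulerian subdigraph of $D$ contains $M$.

\begin{lemma}\label{lem:tight}
If $p$ is an odd prime, $(D,M)$ is tight, and all degrees in $D$ are less than $p$, then the Laplacian of $D$ has corank at most $g(|M|)+1$ over $\F_p$.
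\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a cheapest $k$-colored routing of order $r$ and congestion at most $c$. By Lemmas~\ref{lem:find} and~\ref{lem:sound}, it suffices to find a monomial of no greater cost that survives in $f^{(h)}$ for one of the values of $h$ that we try.

Extend the $i$-th walk to start in $s_i$ and end in $t_i$. Add the return arcs and a new arc $a_0=(t_r,s_1)$. With repeated arcs treated as parallel arcs, this is an Eulerian digraph with degrees at most $c$. Choose a set $X\subseteq V(G)$ of $k$ of its vertices with distinct colors. Let $M$ consist of $a_0$, the return arcs, and one arc leaving each vertex of $X$, so that $|M|=k+r$. Let $D$ be a minimal Eulerian subdigraph containing $M$. Then $(D,M)$ is tight.

Add idle loops to $D$ until it is $pq$-regular, and call the result $D^\circ$. Every vertex receives a loop, so the split graph of $D^\circ$ is connected. We define a $p$-regular digraph $H$ with the arcs of $D^\circ$, and a set $O$ with $\sigma(O)\not\equiv0\pmod p$.

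Outside the prime case, apply Lemma~\ref{lem:detach} to the split graph. Number the nodes of each $v^+$ and each $v^-$ by $[q]$, so that both ends of $a_0$ get number one. Identify the $i$-th nodes of $v^+$ and $v^-$ into a vertex $(v,i)$. The adjacency matrix of the resulting digraph $H$ has corank one, so Lemma~\ref{lem:signed} applies with $O=\emptyset$.

In the prime case, let $H=D^\circ$. Its adjacency matrix is congruent to minus the Laplacian of $D$. Lemmas~\ref{lem:signed} and~\ref{lem:tight} give a set $O$ of even size at most $2g(k+r)$.

Put $h=|O|$. Give the base label $\widehat{m_v}$ to one idle loop of each $v\in X$, give the return arcs their base labels, and give base label $1$ to the other arcs. Multiply the label of the $i$-th arc of $O$ by $\theta_i$. The network has $p$ parallel arcs of each kind, so $H-a_0$ can be realized by distinct arcs of the network. Consider the product of their variables. The walks with this monomial are exactly the Euler trails of $H-a_0$. Since base labels are central, its coefficient in $f^{(h)}$ is $\sigma(O)$ times a non-zero element of $\F$. Its cost is that of $D$, which is at most the cost of the routing.
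\end{proof}

\subsection{Proof of Lemma~\ref{lem:signed}}

We compute one expression in two ways. Over $\mathbb{Z}$, take commuting variables $\phi_v,\bar\phi_v$ and anticommuting variables $\psi_v,\bar\psi_v$ for each vertex $v$. Take also an anticommuting variable $\theta_a$ for each arc $a\ne a_0$. Anticommuting variables have square zero. For $a=(u,v)\ne a_0$ put
\[
M_a=\begin{pmatrix}1&\theta_a\\ \theta_a&1\end{pmatrix},
\qquad
b_a=\begin{pmatrix}\bar\phi_u&\bar\psi_u\end{pmatrix}M_a\begin{pmatrix}\phi_v\\ \psi_v\end{pmatrix},
\]
and put $b_{a_0}=\bar\phi_t\phi_s$. The elements $b_a$ are even, so they commute.

Define a linear map $\langle\cdot\rangle$ by Wick's rule. Given a product of variables, sum over all perfect pairings of its factors $\phi_v$ with its factors $\bar\phi_v$, and of $\psi_v$ with $\bar\psi_v$, for all $v$. For each pairing, reorder the product, with the resulting sign, so that paired factors are adjacent and the unbarred one comes first. Then erase the pairs. What remains is a polynomial in the variables $\theta_a$. Let $Z=\langle\prod_a b_a\rangle$.

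\medskip\noindent\emph{Evaluation along trails.}
A pairing matches the arcs entering each vertex with the arcs leaving it, and so partitions $H$ into closed trails. Fix such a matching of arcs, and order the factors $b_a$ along the trails. Sum over the choices between $\phi$ and $\psi$ at each transition.

A trail that avoids $a_0$ contributes $P_{11}-P_{22}$, where $P$ is the ordered product of its matrices $M_a$. The minus sign comes from pairing the final $\psi$ with the initial $\bar\psi$. Products of the matrices $M_a$ have equal diagonal entries, so this contribution is zero. Only partitions into one trail remain. Such a partition is an Euler trail of $H-a_0$, and it contributes $P_{11}$, which is the even part of the ordered product of the elements $1+\theta_a$. Hence, for even $|O|$, the coefficient of $\prod_{a\in O}\theta_a$ in $Z$ is $\sigma(O)$.

\medskip\noindent\emph{Evaluation at vertices.}
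Every term of $\prod_a b_a$ has $p$ barred and $p$ unbarred factors at each vertex $v$. If neither $\psi_v$ nor $\bar\psi_v$ occurs, there are $p!$ pairings at $v$. If exactly one occurs, there are none. If both occur, there are $(p-1)!\equiv-1\pmod p$ pairings. So modulo $p$ and up to a global sign, we obtain $Z$ by setting all $\phi_v,\bar\phi_v$ to one and taking the coefficient of $\prod_v\psi_v\bar\psi_v$. Under this substitution $b_{a_0}$ becomes $1$, and every other $b_a$ becomes
\[
1+\bar\psi_u\psi_v+\theta_a(\psi_v-\bar\psi_u)=(1+\bar\psi_u\psi_v)\big(1+\theta_a(\psi_v-\bar\psi_u)\big).
\]
Write $\xi_a=\psi_v-\bar\psi_u$ and $\Omega=\prod_{(u,v)\ne a_0}(1+\bar\psi_u\psi_v)$. For even $|O|$, we conclude that $\pm\sigma(O)$ is congruent to the top coefficient of
\begin{equation}\label{eq:top}
\Omega\prod_{a\in O}\xi_a .
\end{equation}

\noindent\emph{Choice of $O$.}
We now work over $\F_p$. Let $n$ be the number of vertices of $H$. All row sums and column sums of the adjacency matrix of $H$ are zero, so neither its row space nor its column space contains a unit vector. Deleting $a_0$ therefore raises the rank by one, and the adjacency matrix of $H-a_0$ has rank $n-\kappa$.

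Write this matrix as $\sum_{i=1}^{n-\kappa}y_iz_i^{\mathsf T}$, and put $\alpha_i=\sum_u y_i(u)\bar\psi_u$ and $\beta_i=\sum_v z_i(v)\psi_v$. These $2(n-\kappa)$ vectors are independent. The expression $1+\alpha\beta$ turns a sum in either argument into a product, so $\Omega=\prod_i(1+\alpha_i\beta_i)$. For $|O|=2\kappa$, the top coefficient of~\eqref{eq:top} is thus non-zero exactly when the vectors $\alpha_i$, $\beta_i$, and $\xi_a$ for $a\in O$ form a basis. If $\kappa=0$, we are done.

Otherwise it suffices to show that the $\alpha_i$, the $\beta_i$, and all the $\xi_a$ span the whole $2n$-dimensional space. A regular bipartite graph of degree at least two has no bridge, so the split graph stays connected without $a_0$. A linear functional that vanishes on all $\xi_a$ therefore takes one value on all $\psi_v$ and $\bar\psi_v$. The rows of the adjacency matrix of $H-a_0$ sum to minus the unit vector of $s$, so $\psi_s$ is in the span of the $\beta_i$. If the functional also vanishes on the $\beta_i$, its value is zero. This completes the proof.\qed

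\subsection{Proof of Lemma~\ref{lem:detach}}

Let $B$ be the given graph, with $n$ vertices on each side, and put $\Delta=pq$. If $p=2$, detach $B$ along an Euler tour. The result is a single cycle. The kernel of its biadjacency matrix over $\F_2$ consists of the constant vectors, as required.

From now on $p$ is odd and $q\ge2$. We work over the algebraic closure of $\F_p$, with vectors indexed by $E(B)$. Let $E_v$ be the set of edges at $v$, and let $\one_v$ be its indicator vector. Let $H_v$ be the space of vectors that are supported on $E_v$ and have coordinate sum zero. It contains $\one_v$ and the indicator of every $p$-element subset of $E_v$.

For every vertex $v$, choose $q-1$ vectors from $H_v$, and take them together with $\one_v$. Let $N$ be the $qn\times qn$ matrix of dot products between the vectors of the left vertices and those of the right vertices. We first show that $N$ has rank at least $qn-1$ for a generic choice. Then we replace the generic vectors by indicators.

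The rank computation uses the following bound on a linear system.

\begin{claim}\label{claim:system}
Consider a connected bipartite graph whose nodes are variables and homogeneous linear equations. Each edge contributes a non-zero multiple of its variable to its equation, and there are no other terms. Each edge is either \emph{light}, of weight $1/p$, or \emph{heavy}, of weight $1-1/p$. Suppose that at every node the numbers of light and heavy edges are congruent modulo $\Delta$. If the total weight is $w$ and there are $b$ equations, then the solution space has dimension at most $w+1-b$.
\end{claim}
\begin{proof}
We use induction on the number of edges. The bound holds for a single node. Suppose that some node $z$ has exactly two edges, one light and one heavy. Delete $z$, and merge its neighbors if they are distinct. This preserves connectivity and the congruences, and it decreases $w$ by one. There are four cases.
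\begin{itemize}
\item If $z$ is an equation with distinct neighbors, use it to express one variable as a non-zero multiple of the other. The dimension is unchanged and $b$ drops by one.
\item If $z$ is a variable with distinct neighbors, eliminate it by combining the two equations. The dimension is unchanged and $b$ drops by one.
\item If $z$ is an equation with one neighbor, drop it. The dimension does not decrease and $b$ drops by one.
\item If $z$ is a variable with one neighbor, set it to zero. The dimension drops by at most one and $b$ is unchanged.
\end{itemize}
In each case the remaining edges have non-zero coefficients, and induction gives the bound.

Suppose that there is no such node. Then every node has either $j$ light and $j$ heavy edges for some $j\ge2$, or at least $\Delta$ edges of one kind. The weight at the node is at least $2$ in the first case and at least $\Delta/p=q\ge2$ in the second. Hence $w$ is at least the number of nodes, and $w-b$ is at least the number of variables.
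\end{proof}

\noindent\emph{The generic rank.}
Let $X$ be a set of left vertices and $Y$ a set of right vertices. Let $X'$ and $Y'$ be their complements on the respective sides, and put $x=|X|$ and $y=|Y|$. Let $U_X$ be spanned by the vectors $\one_v$ for $v\in X$ and the spaces $H_v$ for $v\in X'$. Define $U_Y$ in the same way on the right. Write $\rk(U_X,U_Y)$ for the rank of the dot product on $U_X\times U_Y$.

Apply Proposition~\ref{prop:rado} to the rows of $N$, and then, for each $X$, to the columns. A generic choice of columns is optimal for all $X$ at once. So the generic rank of $N$ is
\begin{equation}\label{eq:rado}
\min_{X,Y}\big((q-1)(x+y)+\rk(U_X,U_Y)\big).
\end{equation}
Fix $X$ and $Y$, and let $J=U_X\cap U_Y^\perp$. Then
\begin{equation}\label{eq:rank}
\rk(U_X,U_Y)=x+(\Delta-1)(n-x)-\dim J .
\end{equation}
A vector belongs to $J$ exactly when it is constant on $E_v$ for all $v\in X\cup Y'$ and has sum zero on $E_v$ for all $v\in X'\cup Y$.

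Contract each component of $B[X\cup Y']$ to a variable, which represents the common value of the edges incident with that component. Contract each of the $b$ components of $B[X'\cup Y]$ to an equation. The equation is the sum of the conditions at the left vertices of the component minus the sum at its right vertices. Internal edges cancel in it, and each leaving edge has coefficient $\pm1$. Call the edges between $X$ and $Y$ light, and those between $X'$ and $Y'$ heavy. These are all the remaining edges. Counting the degrees on the two sides of a component shows that the congruences of Claim~\ref{claim:system} hold.

Write $e(\cdot,\cdot)$ for the number of edges between two sets. Regularity gives $e(X,Y)-e(X',Y')=\Delta(x+y-n)$, so the total weight is
\[
w=e(X',Y')+q(x+y-n).
\]
Every vector of $J$ gives a solution of the contracted system. The vectors that give the zero solution form the kernel of the incidence matrix of the bipartite graph $B[X'\cup Y]$. This kernel has dimension $e(X',Y)-(n-x)-y+b$. By Claim~\ref{claim:system} and the identity $e(X',Y)+e(X',Y')=\Delta(n-x)$,
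\[
\dim J\le(\Delta-1)(n-x)-y+q(x+y-n)+1 .
\]
Substituting into~\eqref{eq:rank} shows that every term of~\eqref{eq:rado} is at least $qn-1$.

\medskip\noindent\emph{From generic vectors to a detachment.}
This step uses that $p$ is odd.

\begin{claim}\label{claim:span}
Let $E$ be a set of $p(j+1)$ elements. Let $\Psi$ be a non-zero alternating $j$-linear form on the vectors indexed by $E$ that have sum zero. Then $\Psi(\one_{S_1},\dots,\one_{S_j})\ne0$ for some disjoint $p$-element sets $S_1,\dots,S_j\subseteq E$.
\end{claim}
\begin{proof}
We use induction on $j$. The case $j=0$ is trivial. Let $\delta_a$ be the unit vector of $a\in E$, and put
\[
\tau(a_0,\dots,a_j)=\Psi(\delta_{a_1}-\delta_{a_0},\dots,\delta_{a_j}-\delta_{a_0}).
\]
The function $\tau$ is alternating in all $j+1$ arguments. It is non-zero because the differences $\delta_a-\delta_{a_0}$ span the space.

There are distinct elements $a_0,\dots,a_{j-1},a,a'$ with $\tau(a_0,\dots,a_{j-1},a)\ne\tau(a_0,\dots,a_{j-1},a')$. Otherwise, on tuples of distinct elements, $\tau$ would be invariant under replacing any entry by an unused element. Three such replacements transpose two entries, so we would get $\tau=-\tau$ and hence $\tau=0$.

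Choose a set $S$ of $p-1$ further elements. For one of the two sets $S_j\in\{S\cup\{a\},S\cup\{a'\}\}$, we have
\[
\Psi(\delta_{a_1}-\delta_{a_0},\dots,\delta_{a_{j-1}}-\delta_{a_0},\one_{S_j})\ne0.
\]
Apply induction to the form $\Psi(\cdot,\dots,\cdot,\one_{S_j})$ and the set $E\setminus S_j$.
\end{proof}

The rows of $N$ that belong to the vectors $\one_v$ sum to zero, and so do the corresponding columns. Deleting one such row and one such column does not change the rank. So the determinant $\Phi$ of the remaining matrix is non-zero for a generic choice.

The function $\Phi$ is alternating and multilinear in the $q-1$ vectors chosen at any one vertex. By Claim~\ref{claim:span}, we can replace them, one vertex at a time, by indicators of disjoint $p$-element subsets of $E_v$, keeping $\Phi\ne0$. These subsets and the remaining $p$ edges partition $E_v$, and so define a detachment. Its biadjacency matrix is obtained from $N$ by invertible row and column operations. It therefore has rank $qn-1$.\qed

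\subsection{Proof of Lemma~\ref{lem:tight}}

Call a function $z\colon V(D)\to\F_p$ \emph{harmonic} if $\sum_{(v,w)}(z(v)-z(w))=0$ for every vertex $v$, where the sum is over the arcs leaving $v$. Let $\kappa(D)+1$ be the dimension of the space of harmonic functions. Put $m=|M|$. We prove $\kappa(D)\le g(m)$ by induction on the number of vertices. If there is one vertex, then $\kappa(D)=0$.

A \emph{$2$-cut} is a vertex set with exactly one leaving arc, and hence exactly one entering arc.

\medskip\noindent\emph{Case 1: $D$ has a $2$-cut $X$.}
Let $(u,v)$ leave $X$ and let $(u',v')$ enter it. Let $D_1$ be $D[X]$ with a new arc $(u,v')$, and let $D_2$ be $D-X$ with a new arc $(u',v)$. Both are Eulerian, and degrees are unchanged. Let $M_i$ consist of the arcs of $M$ that lie in $D_i$, together with the new arc if these are not all of $M$.

The pair $(D_i,M_i)$ is tight. Indeed, suppose that a proper Eulerian subdigraph of $D_i$ contains $M_i$. If it uses the new arc, replace that arc by the rest of $D$. If it does not, it already contains $M$. Either way we contradict the tightness of $(D,M)$.

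Summing the harmonic equations over $X$ gives $z(v)=z(v')$. So a harmonic function on $D$ restricts to harmonic functions on $D_1$ and $D_2$, which satisfy one non-trivial linear relation. Hence $\kappa(D)\le\kappa(D_1)+\kappa(D_2)$. We have $|M_i|\le m$ and $|M_1|+|M_2|\le m+2$. These inequalities imply $g(|M_1|)+g(|M_2|)\le g(m)$, and induction applies.

\medskip
In the remaining cases $D$ has at least two vertices and no $2$-cut. In particular, every vertex has degree at least two.

\medskip\noindent\emph{Case 2: $m\ge3$.}
We show that every partition of the arcs of $D$ into cycles has fewer than $8m$ members. Join two cycles of the partition if they share a vertex, and take a spanning tree of this connected graph. Call a cycle \emph{special} if it contains an arc of $M$ or has degree at least three in the tree. By tightness, every leaf contains an arc of $M$. So there are fewer than $2m$ special cycles, and they cut the tree into fewer than $2m$ paths. It suffices to show that none of these paths has four consecutive non-special cycles $C_1,C_2,C_3,C_4$.

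Suppose otherwise. Removing any $C_i$ from the tree leaves two subtrees. Cycles in different subtrees are vertex-disjoint, since otherwise $C_i$ could be deleted from $D$. Consequently $C_2$ meets only $C_1$ and $C_3$, and $C_3$ meets only $C_2$ and $C_4$. Remove $C_2$ and $C_3$ from the tree. Let $A$ be the union of the cycles on the side of $C_1$, and let $B$ be the union of those on the side of $C_4$. Then $A$ and $B$ are Eulerian and together contain $M$.

Let $I=V(C_2)\cap V(C_3)$. Every vertex lies on at least two cycles, so $I=V(C_2)\setminus V(A)$. All arcs leaving $V(A)$ belong to $C_2$, and $V(A)$ is not a $2$-cut. So $I$ splits into at least two maximal subpaths of $C_2$. In the same way it splits into at least two maximal subpaths of $C_3$.

Given two partitions of a set, each with at least two classes, some pair of elements is separated by both. Let $u,v\in I$ be such a pair. Then $C_2[v,u]$ meets $A$, and $C_3[u,v]$ meets $B$. These two paths form a closed trail. Together with $A$ and $B$ they form a proper Eulerian subdigraph that contains $M$, a contradiction.

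Any family of arc-disjoint cycles of $D$ extends to a partition into cycles. By Proposition~\ref{prop:ep}, at most $F(8m)$ arcs therefore meet all cycles. Delete their tails and order the other vertices topologically. The corresponding principal submatrix of the Laplacian is triangular, with diagonal entries between $1$ and $p-1$. Hence $\kappa(D)\le F(8m)\le g(m)$.

\medskip\noindent\emph{Case 3: $m\le2$.}
We must show that $\kappa(D)=0$. Deleting $M$ from an Euler tour leaves $m$ trails. Each is a path, since a closed subtrail could be deleted from $D$. The tour visits every vertex at least twice. So $m=2$, and the two paths $P$ and $Q$ are both Hamiltonian. The arcs of $M$ join the end of each path to the start of the other.

Suppose that $(u,v)$ is an arc of $P$ and that $v$ precedes $u$ on $Q$. Delete this arc and the arcs of $Q[v,u]$. What remains is two closed trails, each containing an arc of $M$. By tightness they are vertex-disjoint:
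\begin{equation}\label{eq:disjoint}
P[\cdot,u]\cup Q[u,\cdot]\quad\text{is disjoint from}\quad Q[\cdot,v]\cup P[v,\cdot].
\end{equation}
The same holds with $P$ and $Q$ exchanged.

Number the vertices $1,\dots,n$ along $P$, and let $j$ be the first vertex of $Q$. If $i+1$ precedes $i$ on $Q$, then~\eqref{eq:disjoint} gives $j>i$. So $Q$ visits $j,j+1,\dots,n$ in increasing order.

Suppose that $j>1$, and let $(x,y)$ be the first arc of $Q$ with $y<j$. Then $y$ precedes $x$ on $P$. By the exchanged form of~\eqref{eq:disjoint}, the vertex $n$ is not on $Q[y,\cdot]$. Thus $Q$ begins with $j,j+1,\dots,n$, and $(x,y)$ is the only arc of $D$ leaving $\{j,\dots,n\}$. This is a $2$-cut, a contradiction.

So $j=1$, and $D$ is a directed cycle with every arc doubled. The harmonic equations say that $2z(i)=2z(i+1)$. Since $p$ is odd, $z$ is constant.\qed

\section{From colored digraphs to frameworks}\label{sec:frameworks}

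The proof of Theorem~\ref{thm:main} uses colors only through the vectors $m_v$. It therefore applies to any matroid given by a $k\times n$ matrix over a finite field whose characteristic is the prime $p$ used there. For $c=1$, a determinant can replace the return arcs, which removes the exponential dependence on $r$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $m_v\in\F^k$ be the column of $v$, and let $R$ be the exterior algebra of $\F^k$, which is commutative. Add vertices $s_1,\dots,s_r$ with arcs of cost zero to $S$, and vertices $t_1,\dots,t_r$ with arcs of cost zero from $T$. Give every arc the label $1$. For each arc entering a vertex $v\in V(G)$, add a parallel arc of the same cost with label $m_v$.

Let $A$ be the adjacency matrix in which an arc $a$ contributes $x_a\lambda(a)$. The entries of $K=(I-A)^{-1}$ sum the values of walks. Put
\[
f=\big[\det(K_{s_it_j})_{i,j\in[r]}\big].
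\]

Consider a $k$-ranked linkage. Extend its $i$-th path to run from $s_i$ to $t_i$, and enter $k$ independent vertices by labeled arcs. The resulting monomial comes from exactly one system of walks, and its coefficient is a non-zero $k\times k$ minor of the representation. So it survives.

Let $Z=\det(I-A)$. By Jacobi's identity for complementary minors, $Y=Z\det(K_{s_it_j})$ is a minor of $I-A$. Lemma~\ref{lem:frob} gives $Z^2=Z_0^2$, and so
\[
Z_0^2\,f=[ZY].
\]
Since $Z_0$ has constant term one, a minimal monomial of $f$ also survives in $Z_0^2f$. Each of $Z$ and $Y$ has degree at most one in the variables of the arcs leaving any given vertex. So a minimal monomial of $f$ uses at most two arcs leaving each vertex.

Every surviving monomial is the multiset of arcs of $r$ walks from distinct vertices $s_i$ to distinct vertices $t_j$, and its labels form a basis. To recover such walks, identify all $s_i$ and $t_j$, take an Euler tour, and cut it at the identified vertex. Lemma~\ref{lem:find} thus gives the required routing, and we check it before returning it.

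For each evaluation, compute the entries of $K$ modulo $z^L$ by dynamic programming, and the determinant without divisions~\cite{Berkowitz}. Multiplication in $R$ is subset convolution, which takes $2^kk^{\Oh(1)}$ field operations~\cite{BHKK}. The total is $2^k(nW)^{\Oh(1)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The main question left open is the exact problem for a fixed $c\ge2$. Is it FPT, or even polynomial for fixed $k$, to decide whether a digraph has a tour of congestion two through $k$ given vertices? With prescribed terminal pairs, the exact problem is NP-hard for every fixed congestion and a constant number of pairs~\cite{BCHKKS}. Our proof uses the extra unit to connect the split graph, which can fall apart at vertices whose capacity is fully used.

The second question is whether Theorem~\ref{thm:main} holds in time $2^{\Oh(k+r)}(nW)^{\Oh(1)}$ when $c+1$ is an odd prime. A linear bound in Lemma~\ref{lem:tight} would suffice.

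The third question concerns vertices with different capacities $c(v)$. Our method needs one prime that divides all the numbers $c(v)+1$. We do not know whether additive error one is possible even when all capacities are one or two.

Finally, our algorithms are randomized, as is the algorithm of~\cite{FGKSS}. We do not know deterministic algorithms with the same guarantees.

\begin{thebibliography}{99}
\small

\bibitem{BEST} T.~van Aardenne-Ehrenfest and N.~G. de Bruijn, Circuits and trees in oriented linear graphs, \emph{Simon Stevin} 28 (1951).

\bibitem{ABGH} H.~Abasi, N.~H. Bshouty, A.~Gabizon, and E.~Haramaty, On $r$-simple $k$-path, \emph{MFCS} 2014. arXiv:1312.4863.

\bibitem{BCHKKS} M.~Bentert, D.~Cavallaro, A.~Heindl, K.~Kawarabayashi, S.~Kreutzer, and J.~Schr\"oder, The directed disjoint paths problem with congestion, arXiv:2507.12096.

\bibitem{Berkowitz} S.~J. Berkowitz, On computing the determinant in small parallel time using a small number of processors, \emph{Inform. Process. Lett.} 18 (1984).

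\bibitem{BHKK} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto, Fourier meets M\"obius: fast subset convolution, \emph{STOC} 2007.

\bibitem{BHT} A.~Bj\"orklund, T.~Husfeldt, and N.~Taslaman, Shortest cycle through specified elements, \emph{SODA} 2012.

\bibitem{BFFRS} V.~Bla\v{z}ej, A.~E. Feldmann, F.~Fioravantes, P.~Rz\c{a}\.{z}ewski, and O.~Such\'y, Parameterized complexity of directed traveling salesman problem, arXiv:2506.22127.

\bibitem{BDH} C.~Brand, H.~Dell, and T.~Husfeldt, Extensor-coding, \emph{STOC} 2018.

\bibitem{DKZ} M.~Domokos, S.~G. Kuzmin, and A.~N. Zubkov, Rings of matrix invariants in positive characteristic, \emph{J. Pure Appl. Algebra} 176 (2002).

\bibitem{ELSX} Ajaykrishnan E S, D.~Lokshtanov, S.~Saurabh, and J.~Xue, After ETH: subexponential parameterized algorithms for undirected paths and cycles, arXiv:2612.13406.

\bibitem{EKW} E.~Eiben, T.~Koana, and M.~Wahlstr\"om, Determinantal sieving, \emph{SODA} 2024.

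\bibitem{FGKSS} F.~V. Fomin, P.~A. Golovach, T.~Korhonen, K.~Simonov, and G.~Stamoulis, Fixed-parameter tractability of maximum colored path and beyond, \emph{SODA} 2023. arXiv:2207.07449.

\bibitem{FHW} S.~Fortune, J.~Hopcroft, and J.~Wyllie, The directed subgraph homeomorphism problem, \emph{Theoret. Comput. Sci.} 10 (1980).

\bibitem{GSS} E.~Galby, R.~Sharma, and B.~van der Steenhoven, A polynomial Erd\H{o}s--P\'osa bound for Eulerian digraphs, arXiv:2611.06250.

\bibitem{GKKK} A.~C. Giannopoulou, K.~Kawarabayashi, S.~Kreutzer, and O.~Kwon, The canonical directed tree decomposition and its applications to the directed disjoint paths problem, arXiv:2009.13184.

\bibitem{KKK} K.~Kawarabayashi, Y.~Kobayashi, and S.~Kreutzer, An excluded half-integral grid theorem for digraphs and the directed disjoint paths problem, \emph{STOC} 2014.

\bibitem{KS} A.~R. Klivans and D.~A. Spielman, Randomness efficient identity testing of multivariate polynomials, \emph{STOC} 2001.

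\bibitem{MNSS} I.~Mannens, J.~Nederlof, C.~Swennenhuis, and K.~Szil\'agyi, On the parameterized complexity of the connected flow and many visits TSP problem, \emph{WG} 2021. arXiv:2106.11689.

\bibitem{MVV} K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani, Matching is as easy as matrix inversion, \emph{Combinatorica} 7 (1987).

\bibitem{Rado} R.~Rado, A theorem on independence relations, \emph{Quart. J. Math.} 13 (1942).

\bibitem{RRST} B.~Reed, N.~Robertson, P.~Seymour, and R.~Thomas, Packing directed circuits, \emph{Combinatorica} 16 (1996).

\bibitem{Swan} R.~G. Swan, An application of graph theory to algebra, \emph{Proc. Amer. Math. Soc.} 14 (1963).

\bibitem{Williams} R.~Williams, Finding paths of length $k$ in $O^*(2^k)$ time, \emph{Inform. Process. Lett.} 109 (2009).

\end{thebibliography}

\end{document}
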